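\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cnum}{\mathbb C}
\newcommand{\real}{\mathbb R}
\newcommand{\disk}{\mathbb D}
\newcommand{\hyperk}{\mathbb K}
\newcommand{\vecq}{{\boldsymbol q}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rmax}{rmax}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\title{Complete harmonic metrics of Higgs bundles in the Hitchin section over non-compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holomorphic differentials $q_2,\ldots,q_r$ on a Riemann surface determine a Higgs bundle in the Hitchin section. When only $q_r$ is non-zero, Li and Mochizuki proved that the associated Toda equation has a unique complete solution. We extend this theorem beyond the cyclic case, with no growth condition. We introduce strongly complete harmonic metrics, and we prove that on a hyperbolic surface there is exactly one real such metric, provided that no rescaling limit of the characteristic polynomial has a triple root. This covers all pairs $(q_{r-1},q_r)$ in every rank, and the whole Hitchin section in rank $3$. We also treat parabolic surfaces, and we show that the condition on the roots cannot be relaxed. Finally, we show that real harmonic metrics weakly dominating the hyperbolic one need not be unique in any rank $r\geq 3$, which answers a question of Li and Mochizuki.
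\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Higgs bundles associated to tuples of differentials}

Let $X$ be a connected Riemann surface other than $\mathbb P^1$. It is called hyperbolic or parabolic according as its universal covering is the unit disk $\disk$ or $\cnum$. Choose $r\geq 2$ and a square root of $K_X$, and put $\hyperk_{X,r}=\bigoplus_{i=1}^rK_X^{(r+1-2i)/2}$. Let $\vecq=(q_2,\ldots,q_r)$, where $q_j$ is a holomorphic $j$-differential. We always assume that $\vecq\neq 0$ if $X$ is parabolic.

A coordinate $z$ gives the frame $e_i=(dz)^{(r+1-2i)/2}$ and identifies each $q_j$ with a function. The Higgs field $\theta(\vecq)=f\,dz$ is defined by
\[
 fe_i=e_{i+1}\quad(i<r),\qquad fe_r=\sum_{j=2}^rq_je_{r+1-j}.
\]
Its characteristic polynomial is $P(t)=t^r-\sum_j q_jt^{r-j}$. It is symmetric with respect to the non-degenerate bilinear pairing
\[
 \langle a(f)e_1,b(f)e_1\rangle=\sum_{P(t_0)=0}\Res_{t=t_0}\frac{a(t)b(t)}{P(t)}\,dt
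 \qquad(a,b\in\cnum[t]),
\]
which does not depend on $z$. These are the Higgs bundles of the Hitchin section \cite{Hitchin}. They agree with those of \cite{LM3} after a polynomial change of the $q_j$ and an isomorphism which preserves the pairing and the flag spanned by $e_1,e_2,\ldots$.

Let $\Harm(\vecq)$ be the set of all harmonic metrics $h$ of $(\hyperk_{X,r},\theta(\vecq))$ with $\det(h)=1$. We do not require $h$ to be diagonal. A Hermitian metric is \textit{real} if the isomorphism $\hyperk_{X,r}\simeq\hyperk_{X,r}^{\lor}$ given by the pairing is an isometry. The real metrics in $\Harm(\vecq)$ form the subset $\Harm^{\real}(\vecq)$. We set
\[
 v_k=v_k(h)=\log|e_1\wedge\cdots\wedge e_k|_h^2,\qquad n_k=k(r-k).
\]
Then $v_0=v_r=0$, and $v_k=v_{r-k}$ if $h$ is real. For $1\leq k\leq r-1$ we obtain K\"ahler metrics
\[
 g(h)_k=e^{v_{k-1}-2v_k+v_{k+1}}|dz|^2,\qquad \gamma(h)_k=e^{-2v_k/n_k}|dz|^2
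\]
on $X$. Each $\gamma(h)_k$ is a weighted geometric mean of the $g(h)_i$.

\subsection{Previous results}

In the cyclic case $\vecq=(0,\ldots,0,q_r)$, diagonal harmonic metrics are the solutions of a Toda equation. Li and Mochizuki \cite{LM1} proved that exactly one of them, $h^c$, makes all the $g(h)_i$ complete. They also proved that $h^c$ is real and that the $g(h^c)_i$ are mutually bounded. The case $r=2$ goes back to \cite{Wan,WanAu,Li1}. The subcyclic case $(0,\ldots,0,q_{r-1},0)$ is due to Sagman (see \cite{DaiLi} and \cite[Remark 1.2]{LM3}). In another direction, Miyatake \cite{Miyatake} replaced $\log|q_r|$ in the Toda equation by any subharmonic weight.

For general $\vecq$ the Hitchin equation does not reduce to a Toda equation, and \cite[Question 1.1]{LM3} asks whether a real harmonic metric exists and whether there is a unique best one. Suppose that $X$ is hyperbolic, and let $g_X$ be its complete metric of curvature $-4$. Let $h_X\in\Harm(0)$ be the diagonal metric with $g(h_X)_k=n_kg_X$. One says that $h$ \textit{weakly dominates} $h_X$ if $v_k(h)\leq v_k(h_X)$ for all $k$. By \cite[Theorems 1.5, 1.6]{LM3}, some $h\in\Harm^{\real}(\vecq)$ weakly dominates $h_X$, and it is unique if $\vecq$ is bounded with respect to $g_X$. The second question of \cite[\S1.4]{LM3} asks for this uniqueness without boundedness.

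If the discriminant of $P$ is not identically zero, then $\Harm^{\real}(\vecq)\neq\emptyset$ on any $X$ by \cite{LM2}. That paper also proves uniqueness for meromorphic differentials which are regular semisimple at the punctures. Fujioka \cite{Fujioka} studied polynomial differentials with vanishing discriminant in rank $3$.

\subsection{Existence and uniqueness of strongly complete metrics}

The differentials define a metric $g_{\vecq}=\sigma^2|dz|^2$ of Kobayashi type. Here $\sigma(x)$ is the infimum of $1/|\varphi'(0)|$ over all holomorphic maps $\varphi:\disk\to X$ such that $\varphi(0)=x$ and $|\varphi^*q_j|\leq 1$ on $\disk$ for all $j$. We shall see in \S\ref{sec:aux} that $g_{\vecq}$ is complete, and that $g(h)_i\leq Cg_{\vecq}$ for every $h\in\Harm(\vecq)$.

\begin{df}
A metric $h\in\Harm(\vecq)$ is {\rm complete} if $\min_k\gamma(h)_k$ is complete. It is {\rm strongly complete} if the conformal metric
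\[
 \widehat g(h)=g(h)_1\cdots g(h)_{r-1}\big/g_{\vecq}^{\,r-2}
\]
is complete.
\end{df}

Since $\widehat g(h)\leq C\min_ig(h)_i$, a strongly complete $h$ is complete, and so are all of its $g(h)_i$. The metric $h^c$ is complete in our sense, and so is any metric which weakly dominates $h_X$.

Our hypothesis concerns the following invariant. A polynomial $t^r-\sum_{j\geq2}c_jt^{r-j}\neq t^r$ is called an \textit{asymptotic polynomial} of $\vecq$ if there are holomorphic maps $\varphi_l:\{|z|<R_l\}\to X$ with $R_l\to\infty$ such that $\varphi_l^*q_j\to c_j\,dz^j$ locally uniformly for all $j$. Let $m(\vecq)$ be the largest multiplicity of a root of an asymptotic polynomial, or $0$ if there is no such polynomial. It is often easy to bound.
\begin{itemize}
\item On a hyperbolic surface, $\varphi_l^*g_X\to0$ by the Schwarz lemma. Hence $m(\vecq)=0$ for bounded $\vecq$, and adding bounded differentials does not change $m(\vecq)$.
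\item In the cyclic and subcyclic cases, $m(\vecq)\leq1$.
\item If $r\geq3$ and $\vecq=(0,\ldots,0,q_{r-1},q_r)$, then $m(\vecq)\leq2$, because $t^r-at-b$ has a triple root only if $a=b=0$. In particular, $m(\vecq)\leq 2$ for every $\vecq$ when $r=3$.
\end{itemize}

\begin{thm}[Theorems \ref{thm:unique} and \ref{thm:exist}]\label{thm:A}
Suppose that $m(\vecq)\leq2$. If $X$ is parabolic, suppose also that the discriminant of $P$ is not identically zero. Then $\Harm^{\real}(\vecq)$ contains exactly one strongly complete metric.
\hfill\qed
\end{thm}

For cyclic $\vecq$, the condition on the discriminant just says that $q_r\neq0$. In rank $3$ we also settle the remaining parabolic case. This answers \cite[Question 1.1]{LM3} completely in that rank.

\begin{thm}[\S\ref{subsec:rank3}]\label{thm:B}
Let $r=3$, and let $X$ and $\vecq$ be arbitrary. Then $\Harm^{\real}(\vecq)$ contains exactly one strongly complete metric, unless $X$ is parabolic and the lift of $P$ to $\cnum$ is $(t-\omega)^2(t+2\omega)$ for a polynomial $\omega(z)$ of degree at most $1$.
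\hfill\qed
\end{thm}

In the excluded case, $\Harm^{\real}(\vecq)$ is empty by \cite[\S1.3]{Fujioka}.

\subsection{Uniqueness and non-uniqueness of complete metrics}

When the asymptotic polynomials have simple roots, completeness alone is enough, and the metrics $g(h)_i$ behave as in the cyclic case.

\begin{thm}[\S\ref{sec:simple}]\label{thm:C}
There exists $h\in\Harm(\vecq)$ such that every $g(h)_i$ is mutually bounded with $g_{\vecq}$ if and only if $m(\vecq)\leq1$. In that case $\Harm^{\real}(\vecq)$ contains exactly one complete metric, and it has this property.
\hfill\qed
\end{thm}

For cyclic $\vecq$ this metric is $h^c$. Thus $h^c$ is strongly complete, and it is unique among all complete real harmonic metrics, diagonal or not. The theorem also contains the uniqueness for bounded differentials in \cite{LM3}. Reality cannot be dropped: for $q_r=dz^r$ on $\cnum$, every constant metric of determinant $1$ which makes the eigenlines of $f$ orthogonal is harmonic and strongly complete.

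The bounds on $m(\vecq)$ in Theorems \ref{thm:A} and \ref{thm:C} are both optimal. Indeed, every polynomial which they exclude gives a counterexample.

\begin{thm}[\S\ref{sec:examples}]\label{thm:D}
Let $P_0=t^r-\sum_{j\geq 2}c_jt^{r-j}\neq t^r$, and suppose that the largest multiplicity $m$ of its roots is at least $2$. On the punctured disk $X=\{\operatorname{Re}z>0\}/2\pi\sqrt{-1}\,\mathbb Z$, set $q_j=c_je^{jz}dz^j$. Then $m(\vecq)=m$, and the following hold.
\begin{enumerate}
\item Uncountably many $h\in\Harm^{\real}(\vecq)$ weakly dominate $h_X$.
\item If $P_0$ has $r-1$ distinct roots, these metrics can be chosen so that each satisfies $\min_ig(h)_i\geq cg_X$ for some $c>0$.
\item If $m\geq3$, no metric in $\Harm^{\real}(\vecq)$ is strongly complete.
\hfill\qed
\end{enumerate}
\end{thm}

The first two claims apply to $P_0=t^r-rt+r-1$ for every $r\geq3$. Hence the question in \cite[\S1.4]{LM3} has a negative answer. They also show that completeness of all the $g(h)_i$, the condition used in \cite{LM1}, no longer gives uniqueness for pairs $(q_{r-1},q_r)$.

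\begin{rem}
When $m(\vecq)\geq3$, which requires $r\geq4$, we do not know whether some other condition always selects a canonical harmonic metric.
\end{rem}

\subsection{Organization of the paper}

The proof of Theorem \ref{thm:A} rests on two estimates. The first is a linear algebraic bound for the difference of two real metrics (Proposition \ref{prop:commutator}). It is proved in Section \ref{sec:prelim}, which also collects the known facts that we use. The second says that $\widehat g(h)$ is mutually bounded with a metric whose curvature is bounded from below (Proposition \ref{prop:curvature}). Its proof uses an auxiliary metric constructed in Section \ref{sec:aux}. With these estimates we can apply the Cheng-Yau maximum principle to Simpson's inequality, following the strategy of \cite{LM1}. We obtain uniqueness in Section \ref{sec:unique} and existence in Section \ref{sec:exist}. Sections \ref{sec:simple} and \ref{sec:examples} contain the proofs of Theorems \ref{thm:C} and \ref{thm:D}.

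\section{Preliminaries}\label{sec:prelim}

We write $\triangle=\partial_z\partial_{\bar z}$. For $g=\rho^2|dz|^2$ we set $\triangle_g=\rho^{-2}\triangle$, so that the curvature of $g$ is $-4\triangle_g\log\rho$. We write $g_X=\lambda_X^2|dz|^2$, and thus $\triangle\log\lambda_X=\lambda_X^2$. The disk of center $z$ and radius $\rho$ is $D(z,\rho)$. Positive constants $c$ and $C$ may change from line to line, and $\asymp$ means mutually bounded.

\subsection{Maximum principle and regularized maximum}

\begin{lem}\label{lem:CY}
Let $(M,g)$ be a connected complete surface with curvature bounded from below, whose boundary is smooth, compact and possibly empty. Let $u\in C^2(M)$ and $a,b>0$.
\begin{enumerate}
\item If $u\geq0$ and $\triangle_gu\geq au^2$, then $u\leq\max_{\partial M}u$. If $\partial M=\emptyset$, then $u=0$.
\item If $\triangle_gu\geq ae^{2u}-b$ on $\{u>u_0\}$, then $u\leq\max\{u_0,\frac12\log(b/a),\sup_{\partial M}u\}$.
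\end{enumerate}
\end{lem}
\pf
The first claim is a case of the Cheng-Yau maximum principle \cite{ChengYau}; see \cite[\S3.1.2]{LM1} for the version with boundary. For the second, take any $u_1$ larger than the asserted bound. The $C^2$-function $w=\max\{u-u_1,0\}^3$ vanishes on $\partial M$ and satisfies $\triangle_gw\geq cw^2$. Hence $w=0$.
\hfill\qed

\medskip
We use the regularized maximum \cite[Lemma I.5.18]{Demailly}
\[
 \rmax(t_1,\ldots,t_p)=\int_{\real^p}\max_i(t_i+y_i)\prod_i\chi(y_i)\,dy,
\]
where $\chi$ is an even smooth probability density with compact support in $(-\frac12,\frac12)$. It is smooth, symmetric, convex and non-decreasing. It commutes with adding a constant to all arguments, and it differs from the maximum by less than $1$. We call $t_i$ \textit{active} if $t_i>\max_jt_j-1$. Deleting inactive arguments does not change $\rmax$. Its partial derivatives are non-negative, have sum $1$, and vanish for inactive arguments. Hence smooth functions $u_i$ satisfy
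\begin{equation}\label{eq:rmax}
 \triangle\rmax(u_1,\ldots,u_p)\geq\min\{\triangle u_i\mid u_i\text{ is active}\}.
\end{equation}

\subsection{Harmonic bundles}

Let $(E,f\,dz,h)$ be a harmonic bundle. The Hitchin equation gives, for a nowhere vanishing holomorphic section $x$,
\begin{equation}\label{eq:section}
 \triangle\log|x|^2\geq\frac{|f^{\dagger}x|^2-|fx|^2}{|x|^2}\geq-\frac{|x\wedge fx|^2}{|x|^4}.
\end{equation}
The second inequality holds because the middle term is unchanged when a scalar is added to $f$. We also denote the coefficient of $|dz|^2$ in $g(h)_k$ by $g(h)_k$. In the orthonormal frame obtained from $e_1,\ldots,e_r$ by the Gram-Schmidt process, $g(h)_k^{1/2}$ is the $(k+1,k)$-entry of $f$, and the entries below it vanish. Applying (\ref{eq:section}) to $e_1\wedge\cdots\wedge e_k$, we obtain the inequality used in \cite{Li2,LM3}:
\begin{equation}\label{eq:toda}
 \triangle v_k\geq-g(h)_k,\qquad\text{where}\quad g(h)_k\leq|f|_h^2.
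\end{equation}

We need three more standard facts.
\begin{itemize}
\item (Simpson's main estimate, \cite{S2}, \cite[Proposition 2.1]{Mochizuki}.) If the eigenvalues of $f$ are bounded by $A$ on $D(z,\rho)$, then, with $C$ depending only on the rank,
\begin{equation}\label{eq:main}
 |f|_h(z)\leq C(A+\rho^{-1}).
\end{equation}
\item (\cite[Lemma 3.1]{S1}.) If $h$ and $h'=h(s\,\cdot,\cdot)$ are both harmonic, then
\begin{equation}\label{eq:trace}
 \triangle\Tr(s)\geq\bigl|[f,s]s^{-1/2}\bigr|_h^2.
\end{equation}
\item (\cite{Donaldson}, \cite[\S2.1, \S2.2]{LM3}.) On a compact surface with non-empty smooth boundary, the Dirichlet problem for harmonic metrics has a unique solution. By uniqueness, real boundary values give a real solution. A sequence of harmonic metrics which is locally uniformly bounded from above and below has a subsequence converging in $C^\infty_{loc}$.
\end{itemize}

\begin{lem}\label{lem:nilpotent}
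Let $P_0$ be a constant polynomial. Suppose that $P(t)=\omega^rP_0(t/\omega)$ on $D(z,\rho)$ for a nowhere vanishing holomorphic function $\omega$. Let $h$ be a harmonic metric with $|f|_h\leq A|\omega|$. Then the nilpotent part $N$ of $f$ satisfies $|N|_h(z)\leq C/\rho$, where $C$ depends only on $P_0$ and $A$.
\end{lem}
\pf
We have $N=\omega\,p(f/\omega)$ for a polynomial $p$ depending only on $P_0$. Thus $N$ is holomorphic and $|[N^\dagger,N]|\leq C|[f^\dagger,N]|$. Since $N$ is nilpotent, $|[N^\dagger,N]|\geq c|N|^2$ (see \cite[\S3.2.1]{LM1}). By (\ref{eq:section}) for the endomorphism bundle, $\triangle\log|N|^2\geq c|N|^2$ where $N\neq 0$. The Ahlfors-Schwarz lemma gives the claim.
\hfill\qed

\subsection{Linear algebra}

In this subsection we work in one fiber. To \textit{rescale by} $\rho>0$ means to use the coordinate $\rho z$. This replaces $f$, $e_i$ and $v_k$ by $f/\rho$, $\rho^{(r+1-2i)/2}e_i$ and $v_k+n_k\log\rho$.

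\subsubsection{Gram matrices}

\begin{lem}\label{lem:gram}
Let $f$ be an endomorphism of a $d$-dimensional Hermitian space $V$ with $|f|\leq A$, and let $e$ be a cyclic vector. Let $b_1\geq\cdots\geq b_d$ be the logarithms of the eigenvalues of the Gram matrix $H$ of $e,fe,\ldots,f^{d-1}e$. Then
\[
 \log|e\wedge fe\wedge\cdots\wedge f^{k-1}e|^2=b_1+\cdots+b_k+O(1),
\]
where the error is bounded in terms of $A$ and $d$.
\end{lem}
\pf
We have $e^{b_1+\cdots+b_k}\asymp\Tr(\bigwedge^kH)=\sum|f^{i_1}e\wedge\cdots\wedge f^{i_k}e|^2$, where $0\leq i_1<\cdots<i_k<d$. Let $f_1,\ldots,f_k$ be the actions of $f$ on the factors of $V^{\otimes k}$. An alternating polynomial is divisible by the Vandermonde determinant. Hence each vector in the sum is the image of $e\wedge\cdots\wedge f^{k-1}e$ under a universal polynomial in $f_1,\ldots,f_k$, and this operator has bounded norm.
\hfill\qed

\begin{cor}\label{cor:compact}
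Let $h_l$ be real harmonic metrics on an increasing sequence of open sets which exhausts $X$. If $v_1(h_l)$ is locally uniformly bounded from above for large $l$, then a subsequence converges to an element of $\Harm^{\real}(\vecq)$.
\end{cor}
\pf
By (\ref{eq:main}) and Lemma \ref{lem:gram}, the Gram matrices of $e_1,\ldots,e_r$ are locally uniformly bounded. Their determinants are $1$, so their inverses are bounded too.
\hfill\qed

\subsubsection{Splitting along groups of roots}

Let $P=\prod_\alpha P_\alpha$ with monic factors of degree $m_\alpha$, and let $d>0$. Suppose that for each $\alpha$ there are $t_\alpha\in\cnum$ and $d\leq d_\alpha\leq1$ such that the roots of $P_\alpha$ satisfy $|t-t_\alpha|\leq d_\alpha$ and those of $P/P_\alpha$ satisfy $|t-t_\alpha|\geq3d_\alpha$. Let $\pi_\alpha$ be the spectral projection onto $E_\alpha=\ker P_\alpha(f)$. Choosing a square root on $D(t_\alpha,3d_\alpha)$, we set
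\[
 x_\alpha=(P/P_\alpha)^{1/2}(f)\,\pi_\alpha e_1.
\]
This is a cyclic vector of $E_\alpha$, defined up to sign, and it depends holomorphically on $P$. The $E_\alpha$ are orthogonal for the pairing, and
\begin{equation}\label{eq:pairing}
 \langle a(f)x_\alpha,b(f)x_\alpha\rangle=\sum\Res\frac{ab}{P_\alpha}\,dt.
\end{equation}
Let $H$ be the Gram matrix of $e_1,\ldots,e_r$, and $H_\alpha$ that of $x_\alpha,\ldots,f^{m_\alpha-1}x_\alpha$.

\begin{lem}\label{lem:split}
Suppose that $h$ is real and $|f|_h\leq A$. Then $\det H_\alpha\asymp1$, and the ordered eigenvalues of $H$ are mutually bounded with those of $\bigoplus H_\alpha$. In particular, if all $m_\alpha$ are $1$, then all $|v_k|$ are bounded. The constants depend only on $r$, $A$ and $d$.
\end{lem}
\pf
We use Hermite's interpolation formula on the circles $|t-t_\alpha|=2d_\alpha$. It shows that $\pi_\alpha$ is a polynomial in $f$ with bounded coefficients. Hence $h$ and $\bigoplus h_{|E_\alpha}$ are mutually bounded. Applied to $t^j(P/P_\alpha)^{\pm1/2}$, it shows that both transition matrices between the bases $(e_i)$ and $(f^jx_\alpha)$ are bounded. The comparison of eigenvalues follows, and so $\prod\det H_\alpha\asymp\det H=1$. By (\ref{eq:pairing}), the vector $y=x_\alpha\wedge\cdots\wedge f^{m_\alpha-1}x_\alpha$ satisfies $\langle y,y\rangle=\pm1$. As $h$ is real, $\det H_\alpha=|y|_h^2\geq1$. Hence each $\det H_\alpha$ is also bounded from above.
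\hfill\qed

\subsubsection{The difference of two real metrics}

\begin{prop}\label{prop:commutator}
Let $h$ and $h'=h(s\,\cdot,\cdot)$ be real, and suppose that $|f|_h,|f|_{h'}\leq A$. Then, with $C$ depending only on $r$,
\[
 0\leq\Tr(s)-r\leq CA^{r-2}\,|e_1|_h\,|e_1|_{h'}\,\bigl|[f,s]s^{-1/2}\bigr|_h .
\]
\end{prop}
\pf
Put $\beta=|[f,s]s^{-1/2}|_h$. Then $|[f,s]x|_h\leq\beta|x|_{h'}$ for every vector $x$. From $[s,f^i]=\sum_{j=0}^{i-1}f^j[s,f]f^{i-1-j}$, we obtain
\[
 \bigl|[s,f^i]e_1\bigr|_h\leq iA^{i-1}\beta\,|e_1|_{h'}.
\]
Write $(P(t)-P(u))/(t-u)=\sum_{i=0}^{r-1}t^ip_i(u)$. By the residue theorem, the bases $(f^ie_1)$ and $(p_i(f)e_1)$ are dual for the pairing. Since the roots of $P$ are bounded by $A$, we have $|p_i(f)|_h\leq CA^{r-1-i}$.

Choose a polynomial $a$ with $se_1=a(f)e_1$, and set $Y=s-a(f)$. Then $Yf^ie_1=[s,f^i]e_1$, and so
\[
 Yx=\sum_{i=1}^{r-1}\langle x,p_i(f)e_1\rangle\,[s,f^i]e_1 .
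\]
Because $|\langle x,y\rangle|\leq|x|_h|y|_h$, we obtain $|Y|_h\leq CA^{r-2}\beta|e_1|_h|e_1|_{h'}$.

Transposition with respect to the pairing fixes $a(f)$. Since both metrics are real, it preserves the $h$-norm and sends $s$ to $s^{-1}$. Therefore $|s-s^{-1}|_h=|Y-{}^tY|_h\leq2|Y|_h$. Finally, the eigenvalues $s_i$ of $s$ are positive, have product $1$, and satisfy $|s_i-1|\leq|s_i-s_i^{-1}|$.
\hfill\qed

\section{An auxiliary K\"ahler metric}\label{sec:aux}

Passing to the universal covering preserves $g_{\vecq}$, $m(\vecq)$ and both notions of completeness. A metric on the covering which is unique with these properties descends. Hence, until the end of Section \ref{sec:simple}, we assume that $X$ is $\disk$ or $\cnum$. The letter $\Omega$ denotes either $X$ or a relatively compact disk in $X$. Let $\sigma_\Omega$ be the density of $g_{\vecq}$ computed on $\Omega$. Strong completeness on $\Omega$ refers to $\sigma_\Omega$.

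\subsection{A scalar equation}

We set $\kappa=r!$ and $Q=(\sum_j|q_j|^{2\kappa/j})^{1/2\kappa}$. Then $Q^{2\kappa}$ is smooth, $\log Q$ is subharmonic, and $Q\,|dz|$ does not depend on the coordinate. The largest absolute value of a root of $P$ is mutually bounded with $Q$.

\begin{prop}\label{prop:mu}
For $0<\epsilon\leq1$ there is a smooth function $\mu=\mu_\Omega>0$ on $\Omega$ with the following properties, where $c$ and $C$ depend only on $r$.
\begin{enumerate}
\item We have $\mu\geq Q$ and
\begin{equation}\label{eq:mu}
 \triangle\log\mu=\epsilon^2\mu^2\bigl(1-(Q/\mu)^{2\kappa}\bigr).
\end{equation}
\item The function $1/\mu$ is $C\epsilon$-Lipschitz. For $z\in\Omega$, the disk $D(z,c/(\epsilon\mu(z)))$ lies in $\Omega$, and $\mu\leq2\mu(z)$ on it.
\item We have $c\,\sigma_\Omega\leq\mu\leq4\sigma_\Omega/\epsilon$, and $\mu^2|dz|^2$ is complete.
\item Every harmonic metric $h$ on $\Omega$ satisfies $|f|_h\leq C\mu$.
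\item If $\Omega\Subset\Omega'$, then $\mu_\Omega\geq\mu_{\Omega'}$ on $\Omega$, and $\mu_\Omega/\lambda_\Omega$ is bounded.
\end{enumerate}
\end{prop}
\pf
The right hand side of (\ref{eq:mu}) is strictly increasing in $\mu$. First let $\Omega\Subset X$. As in \cite{Wan}, $\lambda_\Omega/\epsilon$ is a subsolution, and $A\lambda_\Omega/\epsilon$ is a supersolution whenever $A\geq2$ and $A\lambda_\Omega\geq2Q$. Hence there is a solution $\mu$ between them (see \cite[\S5.1]{LM1}). At a positive maximum of $\log(Q/\mu)$ we would have $\triangle\log\mu<0\leq\triangle\log Q$, which is impossible. So $\mu\geq Q$, and $g=\epsilon^2\mu^2|dz|^2$ is complete with curvature in $[-4,0]$.

To prove the Lipschitz bound, fix $z_0\in\Omega$ and let $d$ be the $g$-distance from $z_0$. The ball $\{d<1\}$ is a smooth disk of area at most $\pi\sinh^21$. Let $\varphi:\disk\to\{d<1\}$ be a Riemann map with $\varphi(0)=z_0$, and write $\varphi^*g=\rho^2|d\zeta|^2$. By Laplacian comparison, $\log(\tanh d/\tanh1)-\log|\varphi^{-1}|$ is superharmonic on the punctured ball. It is bounded and vanishes on $\{d=1\}$, so it is non-negative. This gives $\rho(0)\geq\tanh1$. Since $\rho^2$ is subharmonic, the area bound gives $\rho\leq C$ on $\{|\zeta|\leq\frac12\}$. There the function $\log(C/\rho)$ is non-negative, has bounded Laplacian, and is bounded at $0$. By Harnack's inequality, $|\nabla\log\rho|(0)\leq C$. Bieberbach's inequality $|\varphi''(0)/\varphi'(0)|\leq4$ now yields
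\[
 |\nabla\log\mu|(z_0)\leq C/|\varphi'(0)|=C\epsilon\mu(z_0)/\rho(0)\leq C\epsilon\mu(z_0).
\]
Thus $1/\mu$ is $C\epsilon$-Lipschitz.

By the maximum principle, $\mu_\Omega$ is not less than any solution defined near $\overline\Omega$. Hence, along concentric disks exhausting $X$, the functions $1/\mu_\Omega$ increase. They are uniformly Lipschitz and bounded by $1/Q$, and also by $\epsilon/\lambda_{\disk}$ if $X=\disk$. So they converge locally uniformly, and the limit defines a smooth solution $\mu_X$.

We have proved (1) and (5). Claim (2) and completeness follow from the Lipschitz bound, together with $\epsilon\mu\geq\lambda_\Omega$ when $\Omega$ is a disk. Claim (4) follows from (1), (2) and (\ref{eq:main}).

For small $c$, the map $\zeta\mapsto z+c\zeta/\mu(z)$ is admissible in the definition of $\sigma_\Omega(z)$. Hence $c\,\sigma_\Omega\leq\mu$. Conversely, let $\varphi$ be any admissible map. The pull back of $Q\,|dz|$ has density at most $2$. The pull back of $\mu\,|dz|$ solves the corresponding equation (\ref{eq:mu}) away from its zeros. We compare it with the supersolutions $4\lambda_{D(0,t)}/\epsilon$ and let $t\uparrow1$. This gives $\mu(z)|\varphi'(0)|\leq4/\epsilon$.
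\hfill\qed

\medskip
In particular, $g_{\vecq}$ is complete and $g(h)_i\leq Cg_{\vecq}$. For a real harmonic metric $h$ on $\Omega$ we set
\[
 \xi_k=v_k+n_k\log\mu,\qquad \nu(h)=\mu e^{-\xi_1}=e^{-v_1}\mu^{2-r}.
\]
Since $\prod_k g(h)_k=e^{-2v_1}$, we have $\widehat g(h)\asymp\nu(h)^2|dz|^2$. Rescaling by $\mu$ and applying Lemma \ref{lem:gram}, we obtain
\begin{equation}\label{eq:xi}
 -C\leq\xi_k\leq k\xi_1+C.
\end{equation}

\subsection{The region where the differentials are almost constant}

\begin{lem}\label{lem:flat}
Let $m\geq1$, and suppose that $m(\vecq)\leq m$. There is $0<\delta<1$, depending only on $(X,\vecq)$ and $m$, with the following property. For every $L\geq2$ there is $0<\epsilon\leq 1$ such that, for every $\Omega$ and at every point of $U=\{\mu_\Omega<LQ\}$,
\begin{enumerate}
\item $|f|_h\leq CQ$ for every harmonic metric $h$ on $\Omega$, where $C$ depends only on $r$;
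\item any $m+1$ roots of $P$, counted with multiplicity, form a set of diameter larger than $10\delta Q$.
\end{enumerate}
\end{lem}
\pf
By a diagonal argument, the asymptotic polynomials with $Q=1$ form a compact set. Choose $\delta$ such that any $m+1$ roots of any of them form a set of diameter at least $11\delta$.

For $z\in U$, consider $\varphi(\zeta)=z+\zeta/Q(z)$. By Proposition \ref{prop:mu}, it maps $\{|\zeta|<c/(\epsilon L)\}$ into $\Omega$, and $|\varphi^*q_j|\leq(2L)^j$ there. By the Schwarz lemma, $|\varphi^*q_j(\zeta)-\varphi^*q_j(0)|\leq C_L\epsilon|\zeta|$. For small $\epsilon$ we obtain $|\varphi^*q_j|\leq2$ on $\disk$, and (1) follows from (\ref{eq:main}). If (2) failed for a sequence $\epsilon\to0$, a subsequence of the maps $\varphi$ would define an asymptotic polynomial with $Q=1$ which contradicts the choice of $\delta$.
\hfill\qed

\section{Uniqueness of strongly complete metrics}\label{sec:unique}

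In this section we assume that $m(\vecq)\leq2$.

\subsection{Lower bound of the curvature}

In the cyclic case, the Toda equation directly bounds the curvature of each $g(h)_i$ from below \cite{LM1}. The following proposition replaces that fact.

\begin{prop}\label{prop:curvature}
There are $\epsilon$ and $C$, depending only on $(X,\vecq)$, such that for every $\Omega$ and every real harmonic metric $h$ on $\Omega$ there is a smooth function $\psi$ on $\Omega$ with
\[
 |\psi+\log\nu(h)|\leq C,\qquad\triangle\psi\geq-Ce^{-2\psi}.
\]
\end{prop}

We shall glue two kinds of functions. Where $\mu$ is much larger than $Q$, we use the $v_k$, and $\triangle\log\mu$ absorbs the error in (\ref{eq:toda}). Where $\mu$ is comparable to $Q$, the Higgs bundle splits into summands of rank at most $2$, and we use their cyclic vectors.

\medskip
\pf
For $r=2$ we take $\psi=v_1$ and use (\ref{eq:toda}). Let $r\geq3$ and $n=[r/2]$. Note that $r-k-1\geq1$ for $k\leq n$. Take $\delta$ from Lemma \ref{lem:flat} with $m=2$. We shall fix the constants $C_0,C_1,L,\epsilon,B,B'$ in this order, independently of $\Omega$ and $h$. The number $\epsilon$ is the one given by Lemma \ref{lem:flat} for $L$. Set $\tau=\log(\mu/Q)\in[0,\infty]$, so that $U=\{\tau<\log L\}$.

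\medskip
\noindent\textit{Step 1: Close pairs.}
At a point of $U$, a \textit{close pair} consists of two roots of $P$ at distance less than $\delta Q$; a double root is a close pair. By Lemma \ref{lem:flat}, all other roots are at distance more than $9\delta Q$ from it. We group the roots into close pairs and single roots, and rescale by $Q$. Then Lemma \ref{lem:split} applies, with $d_\alpha=\delta$ for pairs and $d_\alpha=\delta/3$ for single roots. All constants in this step depend only on $r$ and $\delta$, and not on $L$ or $\epsilon$.

For a close pair $\alpha$, set $w_\alpha=\log|x_\alpha|_h^2$, computed in the coordinate $z$. It is a smooth function near the point. Rescaling by $Q$ multiplies $x_\alpha$ by $Q^{1/2}$, and hence replaces $w_\alpha$ by
\[
 \beta_\alpha=w_\alpha+\log Q.
\]
It does not change $\det H_\alpha=|x_\alpha\wedge fx_\alpha|^2$, which is bounded. Thus (\ref{eq:section}) gives
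\begin{equation}\label{eq:pair}
 \triangle w_\alpha\geq-Ce^{-2w_\alpha}.
\end{equation}
By Lemmas \ref{lem:gram} and \ref{lem:split}, the rescaled matrix $H_\alpha$ has eigenvalues $e^{\pm\beta_\alpha+O(1)}$, and $\beta_\alpha\geq-C$. A single root contributes an eigenvalue $\asymp1$. Let $\beta_1,\ldots,\beta_n$ be the $\beta_\alpha$ in decreasing order, followed by zeros. The same lemmas give a constant $C_0$ such that
\begin{equation}\label{eq:compare}
 \bigl|\xi_k-n_k\tau-(\beta_1+\cdots+\beta_k)\bigr|\leq C_0\qquad(1\leq k\leq n).
\end{equation}
If the two roots of $\alpha$ are at distance at least $\delta Q/2$, we may also treat them as single roots. Then the rescaled $x_\alpha$ is a combination, with bounded coefficients, of two vectors of bounded norm. Enlarging $C_0$, we obtain
\begin{equation}\label{eq:wide}
 \beta_\alpha\leq C_0\quad\text{if the roots of $\alpha$ are at distance at least $\delta Q/2$.}
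\end{equation}

\medskip
\noindent\textit{Step 2: Definition of $\psi$.}
Set $C_1=C_0+r+2$ and $\log L=C_0+C_1+3$. This fixes $\epsilon$. Choose $B\geq r$ with $e^{-B}\leq\epsilon^2/2$, and let $B'$ be large. Consider the functions
\[
 p_0=B',\qquad p_k=\frac{\xi_k}{k}+Bk\quad(1\leq k\leq n)
\]
on $\Omega$. At points of $U$, consider also
\[
 p_J=\frac1{|J|}\sum_{\alpha\in J}(w_\alpha+\log\mu)+B|J|+C_1
\]
for every non-empty set $J$ of close pairs. At each point, let $p$ be the maximum of those functions which are defined there, and let $\psi+\log\mu$ be their regularized maximum.

Since $w_\alpha+\log\mu=\beta_\alpha+\tau$ and $1\leq r-k-1\leq r$, the estimate (\ref{eq:compare}) implies the following.
\begin{itemize}
\item[(a)] We have $p_J\leq p_{|J|}-\tau+C_0+C_1$. In particular, $p_J$ is inactive where $\tau\geq\log L-1$.
\item[(b)] If $\tau\leq1$ and there are at least $k\geq 1$ close pairs, then $\max_{|J|=k}p_J\geq p_k+2$. In particular, $p_k$ is inactive.
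\end{itemize}
For every close pair we have $w_\alpha+\log\mu\leq p_{\{\alpha\}}\leq p$. If $p_J$ is active, the mean of these numbers over $J$ exceeds $p-1-Bn-C_1$. With $C_2=n(1+Bn+C_1)$, we obtain the following.
\begin{itemize}
\item[(c)] If $p_J$ is active and $\alpha\in J$, then $w_\alpha+\log\mu\geq p-C_2$.
\end{itemize}
In the situation of (c) we have $\beta_\alpha\geq B'-C_2-\log L>C_0$ for large $B'$. By (\ref{eq:wide}), the roots of $\alpha$ are then at distance less than $\delta Q/2$. Together with (a), this shows that each $p_J$ is inactive near any point where it ceases to be defined. Locally, $\psi+\log\mu$ is therefore the regularized maximum of a fixed family of smooth functions, and $\psi$ is smooth.

By (a) and (\ref{eq:xi}), we have $\xi_1\leq p\leq\xi_1+C$. This gives $|\psi+\log\nu(h)|\leq C$.

\medskip
\noindent\textit{Step 3: The differential inequality.}
By (\ref{eq:rmax}), it is enough to prove
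\begin{equation}\label{eq:goal}
 \triangle(p_\bullet-\log\mu)\geq-C\mu^2e^{-2p}
\end{equation}
at a point where $p_\bullet$ is active. For $p_0$, this holds because $\triangle\log\mu\leq\mu^2$ and $p<B'+1$. For $p_J$, it follows from (\ref{eq:pair}) and (c).

Suppose that $p_k$ is active, where $1\leq k\leq n$. Set $y=\xi_k/k$ and $a_i=\xi_i-\xi_{i-1}$, so that $g(h)_k=\mu^2e^{a_{k+1}-a_k}$. Comparing $p_k$ with $p_0$ gives $y\geq B'-Bn-1$. Comparing it with $p_{k-1}$ gives $\xi_{k-1}\leq(k-1)(y+B+1)$, which is trivial for $k=1$. Hence
\begin{equation}\label{eq:ak}
 a_k\geq y-(k-1)(B+1)\geq B'-2n(B+1).
\end{equation}

We claim that $a_k-a_{k+1}\geq B$. If $k<n$, comparing $p_k$ with $p_{k+1}$ gives $a_{k+1}\leq y-(k+1)(B-1)$. Hence $a_k-a_{k+1}\geq2B-2k\geq B$. If $k=n$, reality gives $a_{n+1}=-a_n$ or $a_{n+1}=0$, and the claim follows from (\ref{eq:ak}) for large $B'$.

We also claim that $\tau>1$. Otherwise the point lies in $U$, and (\ref{eq:compare}) and (\ref{eq:ak}) give $\beta_k\geq a_k-r-2C_0>0$ for large $B'$. Then there are at least $k$ close pairs, which contradicts (b).

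By these two claims, (\ref{eq:toda}) and (\ref{eq:mu}), we obtain
\[
 \triangle(p_k-\log\mu)=\frac1k\triangle v_k+(r-k-1)\triangle\log\mu
 \geq-e^{-B}\mu^2+\frac12\epsilon^2\mu^2\geq0.
\]
This proves (\ref{eq:goal}).
\hfill\qed

\medskip
We keep this $\epsilon$ until the end of Section \ref{sec:exist}. Let $\lambda_*=(2|z|\log|z|)^{-1}$ be the hyperbolic density of $\{|z|>1\}$.

\begin{cor}\label{cor:schwarz}
There is $c>0$, depending only on $(X,\vecq)$, such that the following hold for every strongly complete real harmonic metric $h$ on $\Omega$.
\begin{enumerate}
\item If $\Omega$ is a disk, then $\nu(h)\geq c\lambda_\Omega$.
\item If $\Omega\supset\{|z|\leq2\}$, then $\nu(h)\geq c\min\{1,\min_{|z|=2}\nu(h)\}\,\lambda_*$ on $\Omega\cap\{|z|\geq2\}$.
\end{enumerate}
\end{cor}
\pf
The metric $g=e^{-2\psi}|dz|^2$ is complete, and its curvature is bounded from below. Let $\lambda$ be $\lambda_\Omega$ or $\lambda_*$. Then $u=\psi+\log\lambda$ satisfies $\triangle_gu\geq e^{2u}-C$. We apply Lemma \ref{lem:CY} (2) on $\Omega$ or on $\Omega\cap\{|z|\geq2\}$, respectively.
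\hfill\qed

\subsection{Uniqueness}

\begin{thm}\label{thm:unique}
If $m(\vecq)\leq2$, then $\Harm^{\real}(\vecq)$ contains at most one strongly complete metric.
\end{thm}
\pf
Let $h$ and $h'=h(s\,\cdot,\cdot)$ be two such metrics, and set $u=\Tr(s)-r\geq0$. We combine (\ref{eq:trace}) with Proposition \ref{prop:commutator} for $A=C\mu$, and obtain
\begin{equation}\label{eq:KO}
 \triangle u\geq c\,\nu(h)\nu(h')\,u^2 .
\end{equation}
If $X=\disk$, Corollary \ref{cor:schwarz} gives $\triangle u\geq c\lambda_{\disk}^2u^2$. Hence $u=0$ by Lemma \ref{lem:CY} (1). If $X=\cnum$, we have $\triangle u\geq c\lambda_*^2u^2$ on $\{|z|\geq2\}$, and the same lemma shows that $u$ is bounded. A bounded subharmonic function on $\cnum$ is constant, so $u=0$ by (\ref{eq:KO}). In both cases $\Tr(s)=r$ and $\det(s)=1$, which forces $s$ to be the identity.
\hfill\qed

\section{Existence of a strongly complete metric}\label{sec:exist}

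Let $\Omega_l\Subset X$ be disks centered at $0$ which exhaust $X$. Write $\mu_l=\mu_{\Omega_l}$ and $\mu=\mu_X$. By \cite[Theorem 1.5]{LM3}, there is a real harmonic metric $h_l$ on $\Omega_l$ which weakly dominates $h_{\Omega_l}$. Thus $e^{-v_1(h_l)}\geq c\lambda_{\Omega_l}^{r-1}$. Since $\mu_l/\lambda_{\Omega_l}$ is bounded, $h_l$ is strongly complete on $\Omega_l$. When $m(\vecq)\leq2$, Corollary \ref{cor:schwarz} therefore applies to $h_l$, with a constant independent of $l$. We also have
\begin{equation}\label{eq:monotone}
 e^{-v_1(h_l)}=\nu(h_l)\mu_l^{r-2}\geq\nu(h_l)\mu^{r-2}.
\end{equation}

\subsection{The general case}

\begin{lem}\label{lem:plane}
Let $X=\cnum$ and $m(\vecq)\leq2$. If $v_1(h_l)$ is uniformly bounded from above on $\{|z|\leq2\}$ for large $l$, then $\Harm^{\real}(\vecq)$ contains a strongly complete metric.
\end{lem}
\pf
Since $\mu_l$ decreases with $l$, we have $\nu(h_l)\geq c$ on $\{|z|=2\}$ for large $l$. By Corollary \ref{cor:schwarz} (2) and (\ref{eq:monotone}), $e^{-v_1(h_l)}\geq c\lambda_*\mu^{r-2}$ on $\Omega_l\cap\{|z|\geq2\}$. Corollary \ref{cor:compact} gives a limit $h\in\Harm^{\real}(\vecq)$. It satisfies $\nu(h)\geq c\lambda_*$ on $\{|z|\geq2\}$, so it is strongly complete.
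\hfill\qed

\begin{thm}\label{thm:exist}
Under the assumptions of Theorem {\rm\ref{thm:A}}, $\Harm^{\real}(\vecq)$ contains a strongly complete metric.
\end{thm}
\pf
Let $X=\disk$. By Corollary \ref{cor:schwarz} (1) and (\ref{eq:monotone}), we have $e^{-v_1(h_l)}\geq c\lambda_{\disk}\mu^{r-2}$. Corollary \ref{cor:compact} gives a limit $h\in\Harm^{\real}(\vecq)$ with $\nu(h)\geq c\lambda_{\disk}$, which is strongly complete.

Let $X=\cnum$. We choose the affine coordinate so that the discriminant has no zero on $\{|z|\leq2\}$. By (\ref{eq:main}) and Lemma \ref{lem:split}, $v_1(h_l)$ is uniformly bounded there. (This use of reality comes from \cite{LM2}.) Hence Lemma \ref{lem:plane} applies.
\hfill\qed

\begin{rem}
The proof applies to any subsequence. By Theorem {\rm\ref{thm:unique}}, the whole sequence $h_l$ converges to the strongly complete metric.
\end{rem}

\subsection{The case of rank three}\label{subsec:rank3}

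We prove Theorem \ref{thm:B}. Only existence remains, in the case where $X=\cnum$ and the discriminant vanishes identically. Then $P=(t-\omega)^2(t+2\omega)$ for an entire function $\omega$. By assumption, $\omega$ is transcendental or a polynomial of degree at least $2$. We shall verify the hypothesis of Lemma \ref{lem:plane}.

Set $v=v_1(h_l)$ and $M=\max_{|z|\leq2}v$. We may suppose that $M\geq0$. Corollary \ref{cor:schwarz} (2) and (\ref{eq:monotone}) give
\[
 v\leq M+\phi\quad\text{on }\Omega_l\cap\{|z|\geq2\},\qquad\phi:=C-\log(\lambda_*\mu),
\]
where $\phi$ does not depend on $l$.

On a large circle $\{|z|=R\}$ we have $\mu\geq|\omega|$, and $\mu\geq c/R$ by the Lipschitz bound. The mean of $\log\mu$ over this circle is at least $2\log R-O(1)$. This is clear if $\omega$ is a polynomial of degree at least $2$. If $\omega$ is transcendental, it holds because $\log\mu\geq\log^+|\omega|-\log(R/c)$, and the mean of $\log^+|\omega|$ grows faster than any multiple of $\log R$.

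We apply Harnack's inequality to the Poisson integral of the non-negative function $\log(R\mu/c)$ on the circle. On $\{|z|\leq2\}$ this integral is at least $\frac{R-2}{R+2}(3\log R-O(1))$. Hence the Poisson integral of $\phi$ is at most $-\log R+\log\log R+O(1)$ there. Fix $R$ so that it is at most $-1$, and set $B=\max_{|z|=R}|\phi|$.

Let $l$ be so large that $\Omega_l\supset\{|z|\leq R\}$. Since $v_2=v_1$, the inequality (\ref{eq:toda}) reads $\triangle v\geq-e^{-v}$. Hence
\[
 w=\max\{v-M,-B\}+e^{B-M}|z|^2
\]
is subharmonic. On $\{|z|=R\}$ we have $w\leq\phi+e^{B-M}R^2$. At a point of $\{|z|\leq2\}$ where $v=M$, we obtain $0\leq w\leq-1+e^{B-M}R^2$. Thus $M\leq B+2\log R$, as required.
\hfill\qed

\section{The case of simple asymptotic roots}\label{sec:simple}

Theorem \ref{thm:C} follows from the next two propositions.

\begin{prop}
If $m(\vecq)\leq1$, then $\Harm^{\real}(\vecq)$ contains exactly one complete metric $h$, and $g(h)_i\asymp g_{\vecq}$ for all $i$.
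\end{prop}
\pf
Take $\epsilon$ from Lemma \ref{lem:flat} with $m=1$ and $L=2$, and let $\Omega=X$. Outside $U$ we have $\triangle\log\mu\geq\epsilon^2\mu^2/2$. If $X=\cnum$, the Ahlfors-Schwarz lemma shows that $U\neq\emptyset$, so the discriminant is not identically zero. Thus Theorem \ref{thm:A} applies in all cases. It remains to prove that every complete $h\in\Harm^{\real}(\vecq)$ satisfies $g(h)_i\asymp g_{\vecq}$, because such an $h$ is strongly complete.

Set $u=\rmax(\xi_1/n_1,\ldots,\xi_{r-1}/n_{r-1})$. The metric $g=\mu^2e^{-2u}|dz|^2$ is mutually bounded with $\min_k\gamma(h)_k$, so it is complete. If $\xi_k/n_k$ is active, then $\xi_{k\pm1}\leq n_{k\pm1}(\xi_k/n_k+1)$. Since $n_{k-1}-2n_k+n_{k+1}=-2$, we obtain
\[
 g(h)_k=\mu^2e^{\xi_{k-1}-2\xi_k+\xi_{k+1}}\leq C\mu^2e^{-2u}.
\]
By (\ref{eq:rmax}) and (\ref{eq:toda}), $\triangle_g(u-\log\mu)\geq-C$. Hence the curvature of $g$ is bounded from below, and $\triangle_gu\geq\frac12\epsilon^2e^{2u}-C$ outside $U$. On $U$, the function $u$ is bounded by Lemmas \ref{lem:flat} and \ref{lem:split}. By Lemma \ref{lem:CY} (2), $u$ is bounded from above on $X$. With (\ref{eq:xi}), all the $\xi_k$ are bounded, and hence $g(h)_i\asymp\mu^2|dz|^2\asymp g_{\vecq}$.
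\hfill\qed

\begin{prop}
If some $h\in\Harm(\vecq)$ satisfies $g(h)_i\asymp g_{\vecq}$ for all $i$, then $m(\vecq)\leq1$.
\end{prop}
\pf
Let the maps $\varphi_l$ define an asymptotic polynomial $P_0$. On any compact subset of $\cnum$ and for large $l$, the map $\varphi_l$ is an immersion, and $\varphi_l^*g_{\vecq}\asymp|dz|^2$ uniformly in $l$. Here the lower bound follows from $\sigma\geq cQ$, and the upper bound follows by restricting $\varphi_l$ to disks of a fixed small radius. Hence $v_1(\varphi_l^*h)$ is locally uniformly bounded. The proof of Corollary \ref{cor:compact} then gives a harmonic metric on $\cnum$ for the constant Higgs field with characteristic polynomial $P_0$. The norm of this field is bounded by (\ref{eq:main}). By Lemma \ref{lem:nilpotent} with $\rho\to\infty$, its nilpotent part vanishes. A semisimple endomorphism with a cyclic vector has simple eigenvalues.
\hfill\qed

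\section{Non-uniqueness of complete metrics}\label{sec:examples}

We prove Theorem \ref{thm:D}. Write $x=\operatorname{Re}z$, so that $\lambda_X=1/(2x)$. The roots of $P$ are $t_\alpha e^z$, where the $t_\alpha$ are the distinct roots of $P_0$, with multiplicities $m_\alpha$. There are at least two of them, since $P_0\neq t^r$ and $\sum m_\alpha t_\alpha=0$. Every asymptotic polynomial arises from $P_0$ by multiplying the roots by a non-zero constant, and the maps $\zeta\mapsto l+e^{-l}\zeta$ give $P_0$ itself. Hence $m(\vecq)=m$.

The parameter $a$ below plays the role of a parabolic weight at the puncture. Such a weight also parametrizes Fujioka's real harmonic metrics on $\cnum$ \cite{Fujioka}. We shall see that weak domination does not detect small values of $a$.

\subsection{Model metrics}

Let $0<a\leq r^{-2}$. The function $\lambda_a=a/\sinh(2ax)$ satisfies $\triangle\log\lambda_a=\lambda_a^2$. Let $N$ be the nilpotent part of $f$. The vectors $N^{i-1}x_\alpha$ $(1\leq i\leq m_\alpha)$ form a local holomorphic frame, defined up to one sign for each $\alpha$. By (\ref{eq:pairing}), $\langle N^{i-1}x_\alpha,N^{j-1}x_\alpha\rangle$ is $1$ if $i+j=m_\alpha+1$, and $0$ otherwise. Let $h^0_a$ be the metric for which this frame is orthogonal and
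\[
 |N^{i-1}x_\alpha|^2=\frac{(i-1)!}{(m_\alpha-i)!}\,\lambda_a^{2i-1-m_\alpha}.
\]
It is real. It is harmonic, because $f-N$ is scalar on each $E_\alpha$ and the ratios of consecutive squared norms are $i(m_\alpha-i)\lambda_a^2$.

On $\{x\geq1\}$ we have $\lambda_a\asymp e^{-2ax}$ and $|f|_{h_a^0}\leq Ce^x$, with constants depending on $a$. After rescaling by $e^x$, the eigenvalues of $H_\alpha$ are mutually bounded with $(e^x/\lambda_a)^{m_\alpha+1-2i}$. Lemmas \ref{lem:gram} and \ref{lem:split} give
\begin{equation}\label{eq:model}
 v_k(h_a^0)=\bigl((1+2a)d_k-n_k\bigr)x+O(1),\qquad
 d_k=\max\sum_\alpha j_\alpha(m_\alpha-j_\alpha),
\end{equation}
where the maximum is over integers $0\leq j_\alpha\leq m_\alpha$ with $\sum j_\alpha=k$. We have $n_k=\sum_{\alpha,\beta}j_\alpha(m_\beta-j_\beta)$. For $0<k<r$, some term with $\alpha\neq\beta$ is positive. Hence $d_k\leq n_k-1$. Since $2ad_k\leq\frac12$, we obtain $v_k(h_a^0)\leq-x/2+O(1)$. On the other hand, $v_k(h_X)=n_k\log x+O(1)$. Thus $h^0_a$ weakly dominates $h_X$ for large $x$.

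\subsection{Proof of the first two claims}

Choose a smooth real metric $h'$ with $v_k(h')=v_k(h_X)$ for all $k$. It exists because a unitriangular change of the frame $(e_i)$ makes the pairing antidiagonal. For large $l$, let $h_{a,l}$ be the real harmonic metric on the annulus $\{1/l\leq x\leq l\}$ which equals $h'$ on $\{x=1/l\}$ and $h_a^0$ on $\{x=l\}$.

As in \cite[\S3.3]{LM3}, $h_{a,l}$ weakly dominates $h_X$. Indeed, suppose that the functions $(v_k(h_{a,l})-v_k(h_X))/n_k$ have a positive maximum $u$. It is attained for some $k$ at an interior point. There $g(h_{a,l})_k\leq e^{-2u}g(h_X)_k$. By (\ref{eq:toda}) and $\triangle v_k(h_X)=-g(h_X)_k$, we obtain $\triangle(v_k(h_{a,l})-v_k(h_X))>0$ at that point, which is a contradiction.

By Corollary \ref{cor:compact}, a subsequence converges to a metric $h_a\in\Harm^{\real}(\vecq)$ which weakly dominates $h_X$. Write $h_{a,l}=h_a^0(s_l\,\cdot,\cdot)$. The function $\Tr(s_l)$ is subharmonic, uniformly bounded on $\{x=1\}$, and equal to $r$ on $\{x=l\}$. Since $\det(s_l)=1$, the metrics $h_a$ and $h_a^0$ are mutually bounded on $\{x\geq1\}$. So (\ref{eq:model}) also holds for $h_a$. Because $d_1=m-1>0$, the metrics $h_a$ $(0<a\leq r^{-2})$ are pairwise distinct. This proves the first claim.

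Suppose that $P_0$ has $r-1$ distinct roots. Then $r\geq3$, $d_0=d_r=0$, and $d_k=1$ for $0<k<r$. By (\ref{eq:model}), $g(h_a)_k\geq ce^{(1-2a)x}$ on $\{x\geq1\}$. On $\{x\leq1\}$ we have $|f|_{h_a}\leq C/x$ by (\ref{eq:main}). Lemma \ref{lem:gram}, after rescaling by $1/x$, gives $v_k(h_a)\geq n_k\log x-C$. Weak domination gives $v_k(h_a)\leq n_k\log x+C$. Hence $g(h_a)_k\asymp x^{-2}$ on $\{x\leq1\}$. This proves the second claim.

\subsection{Proof of the third claim}

Let $m\geq3$ and $h\in\Harm^{\real}(\vecq)$. By (\ref{eq:main}), $|f|_h\leq Ce^x$ on $\{x\geq1\}$. Lemma \ref{lem:nilpotent} gives $|N|_h\leq C$ on $\{x\geq2\}$. We rescale by $e^x$ and put $\xi=v_1+(r-1)x$. By Lemma \ref{lem:gram} and reality, the extreme eigenvalues of the rescaled Gram matrix are $e^{\pm\xi+O(1)}$. Since $m\geq3$, we have $N^2\neq0$. The matrix of $e^{-2x}N^2$ in the rescaled frame has constant positive Euclidean norm. Hence
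\[
 ce^{-\xi}\leq|e^{-2x}N^2|_h\leq Ce^{-2x}\qquad(x\geq2).
\]
Because $\sigma\geq cQ\geq ce^x$, we obtain
\[
 \widehat g(h)=e^{-2v_1}\sigma^{4-2r}|dz|^2\leq Ce^{2x-2\xi}|dz|^2\leq Ce^{-2x}|dz|^2\qquad(x\geq2).
\]
The puncture is at finite distance, so $h$ is not strongly complete.
\hfill\qed

\end{document}
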